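\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Pros}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Rz}{\mathcal{R}_{1}}
\allowdisplaybreaks \numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf A short proof of global well-posedness for the}
\smallskip
\centerline{\Large\bf 2D critical Euler-Boussinesq-B\'enard equations}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

{\bf Abstract:}~~%
We give a simpler proof of Ye's theorem that the two-dimensional Euler-Boussinesq-B\'enard equations with critical thermal dissipation are globally well-posed for data of Yudovich type. The global bound comes from an energy estimate for the temperature gradient and the vorticity, in which the vorticity carries a logarithmic weight. Uniqueness comes from a time-weighted $L^{2}$ estimate. The proof needs no paraproducts, no endpoint commutator estimate and no Kato-Ponce inequality.

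\vskip 1mm
{\bf AMS Subject Classification 2020:}\quad 35Q35; 35B65; 35R11; 76B03.

{\bf Keywords:} B\'enard equations; Critical dissipation; Yudovich solutions; Energy method.

\vskip .3in
\section{Introduction and main results}

We study the Cauchy problem for the two-dimensional (2D) Euler-Boussinesq-B\'enard equations
\begin{equation}\label{sys}
\left\{\aligned
&\partial_{t}u+u\cdot\nabla u+\nabla P=\theta e_{2},\qquad x\in\R^{2},\ t>0,\\
&\partial_{t}\theta+u\cdot\nabla\theta+\Lambda\theta=\gamma u_{2},\\
&\nabla\cdot u=0,\\
&(u,\theta)|_{t=0}=(u_{0},\theta_{0}).
\endaligned\right.
\end{equation}
The unknowns are the velocity $u=(u_{1},u_{2})$, the temperature $\theta$ and the pressure $P$. Here $e_{2}=(0,1)$, $\gamma$ is a constant, and $\Lambda=(-\Delta)^{1/2}$ is the critical dissipation. For $\gamma>0$ the system models convection in an ideal fluid heated from below. The vorticity $\omega=\partial_{1}u_{2}-\partial_{2}u_{1}$ satisfies
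\begin{equation}\label{vort}
\partial_{t}\omega+u\cdot\nabla\omega=\partial_{1}\theta .
\end{equation}

\vskip .1in
For $\gamma=0$, \eqref{sys} is the critical Euler-Boussinesq system, and $\theta$ obeys a maximum principle. Hmidi, Keraani and Rousset \cite{HKR} obtained global solutions by introducing the combined quantity $\Gamma=\omega+\Rz\theta$, where $\Rz=\Lambda^{-1}\partial_{1}$ is a Riesz transform. Ye \cite{Ye20} later found a proof without $\Gamma$, which estimates $\|\omega\|_{L^{3}}$ and $\|\nabla\theta\|_{L^{2}}$ together. For critical dissipation shared between the two equations, see \cite{LWXY} and its references.

\vskip .1in
For $\gamma>0$, Yudovich solutions were constructed by Danchin and Paicu \cite{DP} with $-\Delta$ in place of $\Lambda$, and by Wu and Xue \cite{WX} with $\Lambda^{\beta}$, $1<\beta<2$. At $\beta=1$ the source $\gamma u_{2}$, known a priori only in $L^{2}$, just fails to keep $\theta$ bounded. What remains \cite{Ye17} is a bound in the space $\LL$ with norm
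$$\|f\|_{\LL}=\sup_{2\le m<\infty}\frac{\|f\|_{L^{m}}}{m}.$$
Thus $L=\|\theta\|_{L^{\infty}}$ costs one logarithm of a higher norm, and a Gronwall argument can afford the factor $L$ but not $L^{2}$. The method of \cite{Ye20} produces $L^{2}$; see \cite[(1.7)]{Ye23}. Ye \cite{Ye23} settled the critical case by returning to $\Gamma$. He combined Besov estimates for $\theta$ with the endpoint inequality
\begin{equation}\label{endpoint}
\|[\Rz,u\cdot\nabla]\theta\|_{L^{p}}\le C_p\|\nabla u\|_{L^{p}}\|\theta\|_{L^{\infty}},
\end{equation}
which he derived from the fractional Leibniz rules of Li \cite{Li}. We know of no other proof.

\vskip .1in
Our main observation is that the square in $L^{2}$ disappears when the two norms are added with the right weights. As motivation, treat $L$ as a constant and drop lower order terms. The energy method gives
$$\frac{d}{dt}\|\nabla\theta\|_{L^2}^{2}+\frac{c}{L}\|\nabla\theta\|_{L^3}^{3}\le C\|\omega\|_{L^3}\|\nabla\theta\|_{L^3}^{2},\qquad
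\frac{d}{dt}\|\omega\|_{L^3}\le\|\nabla\theta\|_{L^3}.$$
By Young's inequality, $\|\nabla\theta\|_{L^2}^{2}+L\|\omega\|_{L^3}^{3}$ then grows at a rate of at most $CL$. In the actual proof the weight $L$ is replaced by the logarithm of the norm of $\omega$ (Proposition \ref{P2}). This makes \eqref{endpoint} unnecessary and leads to the following result.

\begin{thm}\label{Th1}
Let $\gamma\in\R$. Assume that $u_{0}\in L^{2}$, $\nabla\cdot u_{0}=0$, $\omega_{0}\in L^{2}\cap L^{\infty}$, $\theta_{0}\in\LL$ and $\Rz\theta_{0}\in L^{\infty}$. Then \eqref{sys} has a global solution with
$$u\in C(\R_{+};H^{1}),\qquad \omega,\ \Rz\theta\in L^{\infty}_{loc}(\R_{+};L^{\infty}),\qquad\theta\in L^{\infty}_{loc}(\R_{+};\LL),$$
$$\theta\in C(\R_{+};B^{\sigma}_{r,1})\cap L^{1}_{loc}(\R_{+};B^{\sigma+1}_{r,1}),\qquad t\nabla\theta\in L^{\infty}_{loc}(\R_{+};L^{r})$$
for all $-1<\sigma<0$ and $2\le r<\infty$. It is the only solution with $u\in L^{\infty}_{loc}(\R_{+};H^{1})$ and $\theta\in L^{\infty}_{loc}(\R_{+};L^{2}\cap L^{4})$.
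\end{thm}

Here $\R_{+}=[0,\infty)$, all spaces are over $\R^{2}$, and solutions are understood in the sense of distributions, with divergence-free test fields in the first equation.

\begin{rem}
Theorem \ref{Th1} contains \cite[Theorem 1.1]{Ye23}, which is stated for $2<r<\infty$ and $\frac2r-1<\sigma<0$. The bound on $t\nabla\theta$ and the larger uniqueness class are by-products of the proof.
\end{rem}

\begin{rem}
Besides \eqref{endpoint}, the proof in \cite{Ye23} relies on Bony's decomposition, a generalized Bernstein inequality, the $B^{0}_{\infty,1}$ commutator estimate of \cite{HKR}, a refined logarithmic Gronwall lemma and, for uniqueness, the Kato-Ponce inequality and norms of negative order. None of these is used here. Apart from textbook inequalities and compactness, we take for granted only the local existence of smooth solutions. We use $\Gamma$ to get past $t=0$, where $\nabla\theta$ need not be a function, and to recover the $L^{\infty}$ bounds at the end. For both purposes it is enough to bound the commutator by taking absolute values under an integral.
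\end{rem}

\begin{rem}
Several ingredients are borrowed, although we include their proofs. The $\LL$ bound is due to Ye \cite{Ye17}, and its use through a logarithmic interpolation inequality (cf.\ \cite{ACW}) follows \cite{Ye23}. The pairing of $\omega$ with $\nabla\theta$ comes from \cite{Ye20}, and $\Gamma$ from \cite{HKR}. The uniqueness proof ends with the argument of Yudovich \cite{Yu}. Negative powers of $t$ have served as weights in uniqueness proofs for inhomogeneous fluids, for instance in \cite{DW}. What we add is the weighted functional in Proposition \ref{P2}, and the reduction of the rest of the theorem to the estimate $\|\nabla\theta(t)\|_{L^{p}}\le C/t$.
\end{rem}

Section \ref{S2} contains four elementary lemmas. Section \ref{S3} proves Theorem \ref{Th1}, treating in turn the \emph{a priori} estimates, existence and uniqueness. Appendix \ref{App}, which is not needed for the theorem, shows that for smooth data $\Gamma$ can be avoided altogether. This answers a question raised in \cite[Remark 1.2]{Ye23}.

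\vskip .3in
\section{Preliminaries}\label{S2}

We write $\|f\|_{p}=\|f\|_{L^{p}}$, $\|f\|_{L^{2}\cap L^{\infty}}=\|f\|_{2}+\|f\|_{\infty}$, $H^{\infty}=\bigcap_{k}H^{k}$ and
$$\delta_{h}f(x)=f(x-h)-f(x).$$
We fix a smooth $\phi\ge0$ of integral one supported in the unit disc, and put $\phi_{\rho}=\rho^{-2}\phi(\cdot/\rho)$. We shall use the Sobolev, Gagliardo-Nirenberg and Morrey inequalities
\begin{equation}\label{sob}
\|f\|_{4}\le C\|\Lambda^{\frac12}f\|_{2},\qquad
\|f\|_{\infty}\le C\|f\|_{4}^{\frac12}\|\nabla f\|_{4}^{\frac12},\qquad
\|\delta_{h}f\|_{\infty}\le C_{q}|h|^{1-\frac2q}\|\nabla f\|_{q},
\end{equation}
where $2<q<\infty$, and the Calder\'on-Zygmund bounds
\begin{equation}\label{CZ}
\|\Rz f\|_{m}\le Cm\|f\|_{m},\qquad\|\nabla u\|_{m}\le Cm\|\omega\|_{m},\qquad 2\le m<\infty,
\end{equation}
where $u\in H^{1}$ is divergence-free.

Besov spaces are needed only to read off the conclusion. Their norm is $\|f\|_{B^{s}_{r,1}}=\sum_{j\ge-1}2^{js}\|\Delta_{j}f\|_{r}$, where the dyadic blocks obey $\|\Delta_{j}f\|_{r}\le C\min\{\|f\|_{r},2^{-j}\|f\|_{W^{1,r}}\}$; see \cite{BCD}. Summing geometric series gives
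\begin{equation}\label{besov}
\|f\|_{B^{\sigma}_{r,1}}\le C\|f\|_{r},\qquad
\|f\|_{B^{\sigma+1}_{r,1}}\le C\|f\|_{r}^{-\sigma}\|f\|_{W^{1,r}}^{1+\sigma},\qquad-1<\sigma<0 .
\end{equation}

Let $2\le p<\infty$, and let $f\in H^{\infty}$ be scalar or vector valued. Symmetrizing the formula $\Lambda f=-\frac1{2\pi}\,{\rm p.v.}\int\delta_{h}f\,|h|^{-3}dh$, we get
\begin{equation}\label{D}
D_{p}(f):=\int|f|^{p-2}f\cdot\Lambda f\,dx
=\frac1{4\pi}\iint\frac{\delta_{h}(|f|^{p-2}f)\cdot\delta_{h}f}{|h|^{3}}\,dh\,dx\ge0 .
\end{equation}
Hence smooth solutions of $\partial_{t}f+u\cdot\nabla f+\kappa\Lambda f=S$, with $\nabla\cdot u=0$ and $\kappa\ge0$, satisfy
\begin{equation}\label{Lp}
\|f(t)\|_{p}\le\|f(s)\|_{p}+\int_{s}^{t}\|S\|_{p}\,d\tau,\qquad s\le t,\quad 2\le p\le\infty,
\end{equation}
the case $p=\infty$ being obtained in the limit.

\vskip .1in
We need two kinds of lower bounds for $D_p$. The first is the positivity lemma of \cite{CC,Ju}. The second is an $L^{p}$ form of the nonlinear lower bound of Constantin and Vicol \cite{CV}; see also \cite{Ca}.

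\begin{lemma}\label{L1}
Let $f\in H^{\infty}$ be scalar and $2\le p<\infty$. Then, with $C$ independent of $p$,
\begin{gather}
\|f\|_{2p}^{p}\le Cp\,D_{p}(f),\label{low1}\\
\|\nabla f\|_{p}^{p+1}\le C_{p}\|f\|_{p}D_{p}(\nabla f),\qquad
\|\nabla f\|_{p+1}^{p+1}\le C_{p}\|f\|_{\infty}D_{p}(\nabla f).\label{low2}
\end{gather}
\end{lemma}

\begin{proof}
For real $a,b$, the Cauchy-Schwarz inequality applied to $\int_{b}^{a}|s|^{p/2-1}ds$ gives
$$(|a|^{p-2}a-|b|^{p-2}b)(a-b)\ge\tfrac2p\big(|a|^{p/2}-|b|^{p/2}\big)^{2}.$$
So $D_{p}(f)\ge\frac2p\|\Lambda^{1/2}|f|^{p/2}\|_{2}^{2}$ by \eqref{D}, and \eqref{low1} follows from \eqref{sob}.

Next let $g=\nabla f\not\equiv0$ and $J(x)=\int|\delta_{h}g(x)|^{p}|h|^{-3}dh$. For vectors $a,b$ one has $(|a|^{p-2}a-|b|^{p-2}b)\cdot(a-b)\ge c_{p}|a-b|^{p}$, so $\int J\,dx\le C_{p}D_{p}(g)$. Write
$$g=-\int\phi_{\rho}(h)\delta_{h}g\,dh+\nabla\phi_{\rho}*f.$$
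Since $\phi_{\rho}(h)\le C\rho|h|^{-3}$, Jensen's inequality gives, for all $x$ and $\rho>0$,
$$|g(x)|\le C\big(\rho J(x)\big)^{1/p}+|\nabla\phi_{\rho}*f(x)|,\qquad\text{where }\ \|\nabla\phi_{\rho}\|_{1}=c_{0}/\rho .$$
Taking $L^{p}$ norms with $\rho=2c_{0}\|f\|_{p}/\|g\|_{p}$ proves the first inequality in \eqref{low2}. At a point where $g(x)\ne0$, the choice $\rho=2c_{0}\|f\|_{\infty}/|g(x)|$ gives $|g(x)|^{p+1}\le C_{p}\|f\|_{\infty}J(x)$. Integrating in $x$ proves the second.
\end{proof}

\begin{lemma}\label{L2}
If $f\in H^{\infty}$, $3\le q<\infty$ and $X\ge e+\|\nabla f\|_{q}$, then
$$\|f\|_{\infty}\le C_{q}(1+\|f\|_{\LL})\ln X .$$
\end{lemma}

\begin{proof}
For $\rho\le1$ and $m\ge2$, the inequalities of Morrey and H\"older give
$$|f|\le|f-\phi_{\rho}*f|+|\phi_{\rho}*f|\le C_{q}\rho^{1/3}X+C\rho^{-2/m}m\|f\|_{\LL}.$$
Take $\rho=X^{-3}$ and $m=2\ln X$.
\end{proof}

The next estimate loses derivatives compared with \eqref{endpoint}. All that matters is that the exponent $\frac34$ is less than one. The proof uses the familiar device of writing a commutator in terms of increments, as in \cite{CET}.

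\begin{lemma}\label{L3}
Let $u,\theta\in H^{\infty}$, $\nabla\cdot u=0$ and $U=\|u\|_{2}+\|\omega\|_{L^{2}\cap L^{\infty}}$. Then
$$\|[\Rz,u\cdot\nabla]\theta\|_{L^{2}\cap L^{\infty}}\le CU\|\theta\|_{4}^{\frac14}\|\nabla\theta\|_{4}^{\frac34}.$$
\end{lemma}

\begin{proof}
The kernel of $\Rz$ is $K(h)=-h_{1}/(2\pi|h|^{3})$. We have $(\nabla\theta)(x-h)=-\nabla_{h}\delta_{h}\theta(x)$ and $\nabla_{h}\cdot\delta_{h}u=0$, so
$$[\Rz,u\cdot\nabla]\theta(x)=\int K(h)\,\delta_{h}u(x)\cdot(\nabla\theta)(x-h)\,dh
=\int\nabla K(h)\cdot\delta_{h}u(x)\,\delta_{h}\theta(x)\,dh .$$
(The boundary term on $|h|=\rho$ is $O(\min\{\rho,\rho^{-1}\})$.) By \eqref{CZ} and Sobolev embedding, $\|u\|_{H^1}+\|u\|_{\infty}+\|\nabla u\|_{10}\le CU$. Hence
$$\|\delta_{h}u\|_{L^{2}\cap L^{\infty}}\le CU\min\{1,|h|^{\frac45}\}.$$
The geometric mean of the last two inequalities in \eqref{sob}, with $q=4$, gives
$$\|\delta_{h}\theta\|_{\infty}\le C|h|^{\frac14}\|\theta\|_{4}^{\frac14}\|\nabla\theta\|_{4}^{\frac34}.$$
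Finally $|\nabla K(h)|\le C|h|^{-3}$, and $|h|^{-3+\frac14}\min\{1,|h|^{\frac45}\}$ is integrable on $\R^{2}$.
\end{proof}

The last lemma justifies $L^{2}$ estimates for weak solutions. Its proof is the regularization argument of DiPerna and Lions \cite{DL}.

\begin{lemma}\label{L4}
Let $\kappa\in\{0,1\}$, $S\in L^{1}(0,T;L^{2}+L^{4/3})$, and let $w\in L^{\infty}(0,T;H^{1})$ be divergence-free. Suppose that $f\in L^{\infty}(0,T;L^{2}\cap L^{4})$ solves $\partial_{t}f+\nabla\cdot(wf)+\kappa\Lambda f=S$ with datum $f_{0}\in L^{2}$. Then $f\in C([0,T];L^{2})$ and
$$\|f(t)\|_{2}^{2}+2\int_{0}^{t}\|\kappa\Lambda^{\frac12}f\|_{2}^{2}\,d\tau=\|f_{0}\|_{2}^{2}+2\int_{0}^{t}\!\!\int Sf\,dx\,d\tau .$$
\end{lemma}

\begin{proof}
The function $f_{\rho}=\phi_{\rho}*f$ solves the same equation with source $S_{\rho}=\phi_{\rho}*S+r_{\rho}$, where
$$r_{\rho}=w\cdot\nabla f_{\rho}-\phi_{\rho}*\nabla\cdot(wf)=-\int\nabla\phi_{\rho}(h)\cdot\delta_{h}w\;f(\cdot-h)\,dh .$$
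At a fixed time, $\|r_{\rho}\|_{4/3}\le C\|\nabla w\|_{2}\|f\|_{4}$, and $r_{\rho}\to0$ in $L^{4/3}$ as $\rho\to0$ if $f\in C_{c}^{\infty}$. By density and dominated convergence, $S_{\rho}\to S$ in $L^{1}(0,T;L^{2}+L^{4/3})$. The energy identity holds for $f_{\rho}$ and for $f_{\rho}-f_{\rho'}$, which are smooth in $x$. The identity for the difference shows that $f_{\rho}$ is Cauchy in $C([0,T];L^{2})$ and that $\kappa\Lambda^{1/2}f_{\rho}$ is Cauchy in $L^{2}(0,T;L^{2})$. Now let $\rho\to0$ in the identity for $f_\rho$.
\end{proof}

\vskip .3in
\section{The proof of Theorem \ref{Th1}}\label{S3}

Fix $0<T<\infty$ and $M\ge1$ with
\begin{equation}\label{data}
\|u_{0}\|_{2}+\|\omega_{0}\|_{L^{2}\cap L^{\infty}}+\|\theta_{0}\|_{\LL}+\|\Rz\theta_{0}\|_{\infty}\le M .
\end{equation}
From now on the positive constants $c,C$ may depend on $\gamma$, $M$, $T$ and on the exponents $p,r,\sigma$. They never depend on the exponent $m$ or on higher norms of the data.

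\subsection{\emph{A priori} estimates}
In this subsection $(u,\theta)$ is a smooth solution on $[0,T)$, that is, it belongs to $C^{1}([0,T);H^{k})$ for every $k$. We start with the bound of \cite{Ye17}.

\begin{Pros}\label{P1}
For $0\le t<T$ we have $\|u(t)\|_{2}+\|\theta(t)\|_{\LL}\le C$.
\end{Pros}

\begin{proof}
The inequality $\frac{d}{dt}(\|u\|_{2}^{2}+\|\theta\|_{2}^{2})\le(1+|\gamma|)(\|u\|_{2}^{2}+\|\theta\|_{2}^{2})$ bounds the $L^{2}$ norms. For $m>2$, testing the temperature equation with $|\theta|^{m-2}\theta$ and using \eqref{low1} gives
$$\frac1m\frac{d}{dt}\|\theta\|_{m}^{m}\le|\gamma|\|u\|_{2}\|\theta\|_{2m-2}^{m-1}-\frac cm\|\theta\|_{2m}^{m}.$$
By interpolation, $\|\theta\|_{s}\le\max\{\|\theta\|_{2},\|\theta\|_{2m}\}$ for $2\le s\le2m$. At any time when $\|\theta\|_{m}>\|\theta\|_{2}$, this maximum must be $\|\theta\|_{2m}$, and therefore
$$\frac1m\frac{d}{dt}\|\theta\|_{m}^{m}\le\|\theta\|_{2m}^{m-1}\Big(C-\frac cm\|\theta\|_{m}\Big).$$
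So $\|\theta\|_{m}$ decreases whenever it exceeds a fixed large multiple of $m$. As $\|\theta_{0}\|_{m}\le Mm$, we conclude that $\|\theta\|_{m}\le Cm$.
\end{proof}

The next proposition is the heart of the proof.

\begin{Pros}\label{P2}
Let $2\le p<\infty$ and set
$$W=e+\|\omega\|_{p}+\|\omega\|_{p+1},\qquad E=\|\nabla\theta\|_{p}^{p}+W^{p+1}(\ln W)^{p-1}.$$
\begin{itemize}
\item[(i)] We have $E'\le CE\ln E$ almost everywhere, and hence $\ln E(t)\le C\ln E(s)$ for $0\le s\le t<T$.
\item[(ii)] If $0<t<T$ and $W\le B$ on $[0,t]$, then $\|\nabla\theta(t)\|_{p}\le C(B)/t$.
\end{itemize}
\end{Pros}

\begin{proof}
Put $G=\|\nabla\theta\|_{p}$ and $X=e+\|\nabla\theta\|_{p}+\|\nabla\theta\|_{p+1}$. We test
\begin{equation}\label{grad}
(\partial_{t}+u\cdot\nabla+\Lambda)\partial_{j}\theta=-\partial_{j}u\cdot\nabla\theta+\gamma\partial_{j}u_{2}
\end{equation}
with $|\nabla\theta|^{p-2}\partial_{j}\theta$ and sum over $j$. By H\"older's inequality and \eqref{CZ},
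$$\frac1p(G^{p})'+D_{p}(\nabla\theta)\le\|\nabla u\|_{p+1}\|\nabla\theta\|_{p+1}^{p}+|\gamma|\|\nabla u\|_{p}G^{p-1}\le CWX^{p}.$$
Proposition \ref{P1} and Lemma \ref{L2} give $\|\theta\|_{p}\le C$ and $\|\theta\|_{\infty}\le C\ln X$. So \eqref{low2} yields $G^{p+1}+X^{p+1}/\ln X\le C(1+D_{p}(\nabla\theta))$. Since $WX^p\ge1$, there is a constant $A\ge1$ such that
$$(G^{p})'+cG^{p+1}+WX^{p}\le cX^{p}\Big(AW-\frac{X}{\ln X}\Big).$$
The right side is negative unless $X\le AW\ln X$. In that case $X\le(AW)^{2}$, because $\ln X\le\sqrt X$, and so $X\le2AW\ln(AW)\le CW\ln W$. In either case,
\begin{equation}\label{key}
(G^{p})'+cG^{p+1}+WX^{p}\le CW^{p+1}(\ln W)^{p}.
\end{equation}

(i) The function $W$ is locally Lipschitz, and $W'\le X$ by \eqref{vort} and \eqref{Lp}. By Young's inequality,
$$\big(W^{p+1}(\ln W)^{p-1}\big)'\le2p\,W(W\ln W)^{p-1}X\le WX^{p}+CW^{p+1}(\ln W)^{p}.$$
Adding this to \eqref{key} gives $E'\le CW^{p+1}(\ln W)^{p}\le CE\ln E$.

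(ii) By \eqref{key}, there is $G_{*}=G_{*}(B)>0$ such that $G'\le-cG^{2}$ at all times in $[0,t]$ at which $G\ge G_{*}$. If $G(t)>G_{*}$, it follows that $G>G_{*}$ on all of $[0,t]$, and integration gives $1/G(t)\ge ct$. Thus $G(t)\le\max\{G_{*},1/(ct)\}\le C(B)/t$.
\end{proof}

The quantity $E(0)$ is not controlled by \eqref{data}. We therefore use (ii) for a short time and (i) afterwards. Since $\Lambda\Rz=\partial_{1}$, the functions $\Rz\theta$ and $\Gamma=\omega+\Rz\theta$ satisfy
\begin{equation}\label{Gamma}
(\partial_{t}+u\cdot\nabla+\Lambda)\Rz\theta=F,\qquad(\partial_{t}+u\cdot\nabla)\Gamma=F,
\end{equation}
where $F=\gamma\Rz u_{2}-[\Rz,u\cdot\nabla]\theta$.

\begin{Pros}\label{P3}
For $0<t<T$ and $2\le p<\infty$,
$$\|\omega(t)\|_{L^{2}\cap L^{\infty}}+\|\Rz\theta(t)\|_{\infty}+t^{\frac34}\|F(t)\|_{2}+t\|\nabla\theta(t)\|_{p}\le C .$$
\end{Pros}

\begin{proof}
Let $N=1+\|\Gamma\|_{L^{2}\cap L^{\infty}}+\|\Rz\theta\|_{L^{2}\cap L^{\infty}}$. Then $\|\omega\|_{L^{2}\cap L^{\infty}}\le N$, and $N(0)\le N_{0}$ for some $N_0$ depending only on $M$. By \eqref{sob} and \eqref{CZ}, $\|\Rz u_{2}\|_{\infty}\le C\|u\|_{W^{1,4}}\le CN$. Together with Lemma \ref{L3} and Proposition \ref{P1}, this gives
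\begin{equation}\label{F}
\|F\|_{L^{2}\cap L^{\infty}}\le CN\big(1+\|\nabla\theta\|_{4}^{\frac34}\big).
\end{equation}
We apply \eqref{Lp} to \eqref{Gamma} and use Gronwall's inequality to obtain
\begin{equation}\label{N}
N(t)\le N_{0}\exp\Big(C\int_{0}^{t}\big(1+\|\nabla\theta\|_{4}^{\frac34}\big)\,d\tau\Big).
\end{equation}

Let $t_{1}$ be the first time at which $N=2N_{0}$, or $t_{1}=T$ if there is none. By Proposition \ref{P2}(ii), $\|\nabla\theta(t)\|_{4}\le C/t$ on $(0,t_{1})$. If $t_{1}<T$, then \eqref{N} gives $2\le\exp(Ct_{1}^{1/4})$. In either case $t_{1}>t_{0}$ for some $t_{0}=t_{0}(\gamma,M,T)>0$.

With $p=4$ we now have $E(t_{0})\le C$, so Proposition \ref{P2}(i) gives $E\le C$ on $[t_{0},T)$. Hence $\|\nabla\theta(t)\|_{4}\le C/t$ on the whole of $(0,T)$. Then \eqref{N} gives $N\le C$, and \eqref{F} gives the bound on $F$. A last use of Proposition \ref{P2}(ii) bounds $t\|\nabla\theta(t)\|_{p}$ for every $p$.
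\end{proof}

\subsection{Existence}\label{exist}
First let the data be in $H^{\infty}$. There is a smooth solution on a maximal interval $[0,T^{*})$, and its $H^{3}$ norm is unbounded if $T^{*}<\infty$. This is the classical energy construction for the Euler equations \cite[Chapter 3]{MB}. It applies to \eqref{sys} because on each $H^{k}$ the operator $\Lambda$ is nonnegative and the coupling terms are linear and bounded.

Suppose that $T^{*}<\infty$. Take $T=T^{*}$ and let $Q=e+\|u\|_{H^{3}}^{2}+\|\theta\|_{H^{3}}^{2}$. For $(q,s)=(\infty,2)$ or $(4,\frac43)$, the Leibniz rule and the Gagliardo-Nirenberg inequality $\|\nabla^{2}f\|_{2s}^{2}\le C\|\nabla f\|_{q}\|\nabla^{3}f\|_{2}$ give
$$\|[\partial^{\alpha},u\cdot\nabla]f\|_{s}\le C\big(\|\nabla u\|_{q}\|f\|_{H^{3}}+\|\nabla f\|_{q}\|u\|_{H^{3}}\big),\qquad|\alpha|\le3 .$$
We use $q=\infty$ for $f=u$ and $q=4$ for $f=\theta$. As $\|\partial^{\alpha}\theta\|_{4}\le C\|\Lambda^{1/2}\theta\|_{H^{3}}$, we find
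\begin{equation}\label{H3}
Q'+2\|\Lambda^{\frac12}\theta\|_{H^{3}}^{2}\le C(1+\|\nabla u\|_{\infty})Q+C(\|\nabla u\|_{4}+\|\nabla\theta\|_{4})Q^{\frac12}\|\Lambda^{\frac12}\theta\|_{H^{3}} .
\end{equation}
On $[T/2,T)$, Proposition \ref{P3} and \eqref{CZ} bound $\|\nabla\theta\|_{4}$ and $\|\nabla u\|_{\LL}$. Lemma \ref{L2} then gives $\|\nabla u\|_{\infty}\le C\ln Q$. So $Q'\le CQ\ln Q$ there and $Q$ stays bounded, a contradiction. Thus $T^{*}=\infty$.

\vskip .1in
Now take data as in Theorem \ref{Th1}. The mollified data $\phi_{1/n}*(u_{0},\theta_{0})$ lie in $H^{\infty}$ and satisfy \eqref{data} with the same $M$. The corresponding global solutions $(u^{n},\theta^{n})$ obey Propositions \ref{P1} and \ref{P3} uniformly in $n$. In particular $u^{n}$ is bounded in $L^{\infty}(0,T;H^{1}\cap L^{\infty})$, and
$$\|\partial_{t}u^{n}\|_{2}\le\|\theta^{n}\|_{2}+\|u^{n}\|_{\infty}\|\nabla u^{n}\|_{2}\le C.$$
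By the theorems of Rellich and Arzel\`a-Ascoli and weak compactness, a subsequence satisfies, for every $T$,
\begin{gather*}
u^{n}\to u\ \text{ in }C([0,T];L^{2}_{loc}),\qquad F^{n}\rightharpoonup\overline F\ \text{ in }L^{5/4}(0,T;L^{2}),\\
(\theta^{n},\Gamma^{n})\overset{*}{\rightharpoonup}(\theta,\Gamma)\ \text{ in }L^{\infty}(0,T;L^{2}),\qquad\Gamma=\omega+\Rz\theta .
\end{gather*}
The products $u^{n}\otimes u^{n}$, $u^{n}\theta^{n}$ and $u^{n}\Gamma^{n}$ converge in distributions. So $(u,\theta)$ solves \eqref{sys}, and $\partial_{t}\Gamma+\nabla\cdot(u\Gamma)=\overline F$ with datum $\omega_{0}+\Rz\theta_{0}$. The bounds on $u$, $\partial_t u$, $\omega$, $\theta$, $\Rz\theta$ and $t\nabla\theta$ pass to the limit by weak lower semicontinuity.

By Lemma \ref{L4}, $\theta$ and $\Gamma$ belong to $C(\R_{+};L^{2})$, and hence so does $\omega$. Since $u$ is locally Lipschitz in time with values in $L^{2}$, we get $u\in C(\R_{+};H^{1})$. Interpolation with the $\LL$ bound gives $\theta\in C(\R_{+};L^{r})$ for $2\le r<\infty$. Finally, \eqref{besov} shows that $\theta\in C(\R_{+};B^{\sigma}_{r,1})$ and
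$$\|\theta(t)\|_{B^{\sigma+1}_{r,1}}\le Ct^{-1-\sigma},\qquad0<t<T,$$
which is integrable because $\sigma<0$.

\subsection{Uniqueness}
Let $(u,\theta)$ be the solution just constructed. Let $(\widetilde u,\widetilde\theta)$ be any solution with the same data such that $\widetilde u\in L^{\infty}(0,T;H^{1})$ and $\widetilde\theta\in L^{\infty}(0,T;L^{2}\cap L^{4})$. Constants may now depend on these two norms as well. The differences $v=\widetilde u-u$ and $\eta=\widetilde\theta-\theta$ have zero data and solve
\begin{align*}
\partial_{t}v+\widetilde u\cdot\nabla v+\nabla(\widetilde P-P)&=\eta e_{2}-v\cdot\nabla u,\\
\partial_{t}\eta+\widetilde u\cdot\nabla\eta+\Lambda\eta&=\gamma v_{2}-v\cdot\nabla\theta .
\end{align*}
Put $a=\|v\|_{2}$ and $b=\|\eta\|_{2}$. As $v\in L^{\infty}(0,T;H^{1})$ and $\partial_{t}v\in L^{\infty}(0,T;H^{-1})$, we may test the first equation with $v$. We have $\|v\|_{4}\le C$, and $\|\nabla u\|_{m}\le Cm$ by \eqref{CZ}. So for all $m\ge4$,
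\begin{equation}\label{a}
(a^{2})'\le2ab+2\|\nabla u\|_{m}\|v\|_{4}^{\frac4m}a^{2-\frac4m}\le2ab+Cm\,a^{2-\frac4m}.
\end{equation}
The choice $m=4$ gives $(a^{2})'\le Ca$, so that $a(t)\le Ct$. Consequently
$$\|v\cdot\nabla\theta\|_{4/3}\le a\|\nabla\theta\|_{4}\le Ca/t\le C,$$
and Lemma \ref{L4} applies to $\eta$. It shows that $b^{2}$ is absolutely continuous, $b(0)=0$, and
$$(b^{2})'+2\|\Lambda^{\frac12}\eta\|_{2}^{2}\le2|\gamma|ab+C\frac at\|\eta\|_{4}.$$
By \eqref{sob}, Young's inequality and $t\le T$, there is $C_{0}>0$ with
\begin{equation}\label{b}
(b^{2})'\le b^{2}+C_{0}\frac{a^{2}}{t^{2}} .
\end{equation}

To absorb the last term we divide $a^{2}$ by $t$. From \eqref{a} and $2ab/t\le a^{2}/(2t^{2})+2b^{2}$,
\begin{equation}\label{at}
\Big(\frac{a^{2}}{t}\Big)'\le-\frac{a^{2}}{2t^{2}}+2b^{2}+Cm\,t^{-\frac2m}\Big(\frac{a^{2}}{t}\Big)^{1-\frac2m}.
\end{equation}
Set $Z=a^{2}/t+b^{2}/(2C_{0})$ and $Z(0)=0$. Since $a\le Ct$, the function $Z$ is continuous on $[0,T]$. Combining \eqref{b} and \eqref{at}, and using that $tZ$ is bounded, we get
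$$Z'\le CZ+Cm\,t^{-\frac2m}Z^{1-\frac2m}\le C_{1}m\,t^{-\frac2m}Z^{1-\frac2m},$$
with $C_{1}$ independent of $m\ge4$. Suppose that $Z(s)=0$ for some $s\in[0,T)$. For $t>s$ and $\varepsilon>0$ we have $\frac{d}{dt}(Z+\varepsilon)^{2/m}\le2C_{1}(t-s)^{-2/m}$. Integrating and letting $\varepsilon\to0$ gives
$$(t-s)Z(t)\le\big(4C_{1}(t-s)\big)^{\frac m2}.$$
Letting $m\to\infty$, we find $Z(t)=0$ for $0\le t-s\le1/(8C_{1})$. Starting from $s=0$, finitely many such steps cover $[0,T]$. Hence $v=0$ and $\eta=0$, and Theorem \ref{Th1} is proved. \qed

\vskip .3in
\appendix
\section{Regular initial data without the combined quantity}\label{App}

We show that global regularity for $H^{\infty}$ data follows from Proposition \ref{P2}(i) without $\Gamma$ or Lemma \ref{L3}. Here constants may depend on higher norms of the data.

Suppose that $T=T^{*}<\infty$. Proposition \ref{P2}(i) with $s=0$ bounds $\omega$ and $\nabla\theta$ on $[0,T)$ in every $L^{p}$, $2\le p<\infty$. By \eqref{grad}, $g=\pm\partial_{1}\theta$ therefore solves $(\partial_{t}+u\cdot\nabla+\Lambda)g=S$ with $\|S\|_{8}\le C$. We apply the truncation method of De Giorgi and Stampacchia. For $k\ge k_{0}=1+\|g(0)\|_{\infty}$, let
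$$g_{k}=(g-k)_{+},\qquad\mu(k)=\sup_{t<T}|\{g(t)>k\}|<\infty.$$
Since $\delta_h g\,\delta_h g_k\ge(\delta_h g_k)^2$, we have $\int g_{k}\Lambda g\,dx\ge\|\Lambda^{1/2}g_{k}\|_{2}^{2}$. Testing with $g_{k}$ thus gives
$$\frac12\frac{d}{dt}\|g_{k}\|_{2}^{2}+c\|g_{k}\|_{4}^{2}\le\|S\|_{8}\|g_{k}\|_{4}\,\mu(k)^{\frac58}.$$
Hence $(l-k)^{2}\mu(l)\le\sup_{t<T}\|g_{k}\|_{2}^{2}\le C\mu(k)^{5/4}$ for $l>k$. Take $k_{n}=k_{0}+R(1-2^{-n})$ with $R$ large. Induction gives $\mu(k_{n})\le2^{-8n}\mu(k_{0})$, so $\mu(k_{0}+R)=0$. Thus $\partial_{1}\theta$ is bounded, and so is $\omega$ by \eqref{vort}. As in Section \ref{exist}, \eqref{H3} now keeps the $H^{3}$ norm bounded, which contradicts $T^{*}<\infty$.

\vskip .3in
\begin{thebibliography}{00} \frenchspacing

\bibitem{ACW}
D. Adhikari, C. Cao, J. Wu, \emph{Global regularity results for the 2D Boussinesq equations with vertical dissipation}, J. Differential Equations \textbf{251} (2011), 1637--1655.

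\bibitem{BCD}
H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Grundlehren Math. Wiss. 343, Springer, 2011.

\bibitem{Ca}
M. Caselli, \emph{Global regularity of critical SQG via a pointwise Leibniz commutator formula}, arXiv:2608.24375.

\bibitem{CET}
P. Constantin, W. E, E. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. \textbf{165} (1994), 207--209.

\bibitem{CV}
P. Constantin, V. Vicol, \emph{Nonlinear maximum principles for dissipative linear nonlocal operators and applications}, Geom. Funct. Anal. \textbf{22} (2012), 1289--1321.

\bibitem{CC}
A. C\'ordoba, D. C\'ordoba, \emph{A maximum principle applied to quasi-geostrophic equations}, Comm. Math. Phys. \textbf{249} (2004), 511--528.

\bibitem{DP}
R. Danchin, M. Paicu, \emph{Global well-posedness issues for the inviscid Boussinesq system with Yudovich's type data}, Comm. Math. Phys. \textbf{290} (2009), 1--14.

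\bibitem{DW}
R. Danchin, S. Wang, \emph{Global unique solutions for the inhomogeneous Navier-Stokes equation with only bounded density, in critical regularity spaces}, arXiv:2201.11011.

\bibitem{DL}
R. DiPerna, P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{HKR}
T. Hmidi, S. Keraani, F. Rousset, \emph{Global well-posedness for Euler-Boussinesq system with critical dissipation}, Comm. Partial Differential Equations \textbf{36} (2011), 420--445.

\bibitem{Ju}
N. Ju, \emph{The maximum principle and the global attractor for the dissipative 2D quasi-geostrophic equations}, Comm. Math. Phys. \textbf{255} (2005), 161--181.

\bibitem{Li}
D. Li, \emph{On Kato-Ponce and fractional Leibniz}, Rev. Mat. Iberoam. \textbf{35} (2019), 23--100.

\bibitem{LWXY}
Q. Li, J. Wu, X. Xu, Z. Ye, \emph{Global regularity of the two-dimensional fractional Boussinesq equations with critical dissipation}, arXiv:2611.08765.

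\bibitem{MB}
A. Majda, A. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{WX}
G. Wu, L. Xue, \emph{Global well-posedness for the 2D inviscid B\'enard system with fractional diffusivity and Yudovich's type data}, J. Differential Equations \textbf{253} (2012), 100--125.

\bibitem{Ye17}
Z. Ye, \emph{Regularity criterion of the 2D B\'enard equations with critical and supercritical dissipation}, Nonlinear Anal. \textbf{156} (2017), 111--143.

\bibitem{Ye20}
Z. Ye, \emph{An alternative approach to global regularity for the 2D Euler-Boussinesq equations with critical dissipation}, Nonlinear Anal. \textbf{190} (2020), 111591.

\bibitem{Ye23}
Z. Ye, \emph{Global well-posedness for the 2D Euler-Boussinesq-B\'enard equations with critical dissipation}, arXiv:2306.10670.

\bibitem{Yu}
V. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. Mat. Fiz. \textbf{3} (1963), 1032--1066.

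\end{thebibliography}
\end{document}
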